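\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{stassump}{Standing assumption}
\newtheorem*{cond}{Condition $H(s,b)$}

\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Curvature and dimension-free concentration\\ for Markov chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joulin and Ollivier bounded the deviations of the empirical mean of a Lipschitz function along a positively curved Markov chain. We show that the Lipschitz constant can be replaced by a mean square slope along the trajectory, uniformly over classes of functions that need not be Lipschitz. This follows from a dimension-free inequality of Talagrand type for the whole trajectory, which uses contraction only in the $L^1$ transportation distance. The dependence on the curvature is optimal. In the Gaussian form of the inequality, our condition on the steps of the chain is also necessary.
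\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A Markov chain Monte Carlo computation replaces an integral $\pi(f)$ by the time average
\[
\hat\pi(f):=\frac1T\sum_{k=T_0+1}^{T_0+T}f(X_k)
\]
along a Markov chain with invariant law $\pi$, the first $T_0$ steps being discarded. Joulin and Ollivier \cite{JO10} obtained error bars for this procedure, valid at finite $T$ and from any starting point, when the chain has positive curvature $\kappa$ in the sense of \cite{Oll09}. Their Theorem 4 gives a Gaussian tail followed by an exponential one. The Gaussian variance is of order $S\|f\|_{\mathrm{Lip}}^2/(\kappa T)$, where $S$ is computed from one step of the chain.

The function enters this estimate only through its Lipschitz constant. This rules out the square of a coordinate, and it is wasteful when $f$ is steep only where the chain seldom goes. The difficulty is greater for nonlinear statistics of the run, such as estimators of the asymptotic variance, whose sensitivity to each $X_k$ depends on the trajectory. For independent samples the remedy is Talagrand's inequality \cite{Tal95}, in which the sensitivities may depend on the sample.

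We prove that positive curvature is enough for an inequality of this type. Suppose that a function of the trajectory satisfies
\[
F(y)-F(z)\le\sum_k\alpha_k(y)\,d(y_k,z_k)\qquad\text{for all }y,z,
\]
and that each step of the chain is supported in a set of diameter at most $2\sigma_\infty$. Then the deviations of $F$ are Gaussian, with variance of order
\[
\frac{\sigma_\infty^2}{\kappa^2}\sum_k\alpha_k(X)^2 .
\]
The last sum is evaluated at the observed trajectory for the upper tail, and is replaced by its mean for the lower tail. The prefactor does not depend on the length of the run, the starting point or the diameter of the space, and its order cannot be improved. For empirical means, $\|f\|_{\mathrm{Lip}}^2$ becomes the average of the squared slope of $f$. The full statement also covers the Gaussian--exponential form of \cite{JO10}, unbounded steps and H\"older functions.

The estimates of \cite{JO10} have been extended to multi-step curvature \cite{Pau16} and to inhomogeneous chains and matrix observables \cite{Zan26}. Nonlinear functions of the trajectory are treated under $L^1$ contraction in \cite{DGW04,DF15,Rie}. These bounds involve worst-case Lipschitz constants, that is, $\sum_k\sup_y\alpha_k(y)^2$, which can exceed $\sup_y\sum_k\alpha_k(y)^2$ by a factor equal to the length of the run. For one fixed observable there are also bounds in terms of the true variance, under various assumptions \cite{GGW,Klo,DMNS}. They can be finer than ours for that observable, but they do not cover nonlinear statistics.

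Dimension-free inequalities for trajectories are known under other assumptions on the dependence. These are contraction in total variation (Marton \cite{Mar96b}), uniform mixing (Samson \cite{Sam00}), contraction in the $L^2$ transportation distance (Djellout, Guillin and Wu \cite{DGW04}), and bounds on $L^2$ coupling coefficients (Wintenberger \cite{Win15}). The works of Samson and Wintenberger are the closest to ours, and our conclusion has the same form as theirs. To our knowledge, it has not been obtained from curvature with a constant of the right order. For transport inequalities satisfied by the invariant law of a positively curved chain, see \cite{ELL,FS18}.

\section{Preliminaries and statement of the results}

\subsection{Notation}

\subsubsection*{Markov chains and curvature}

Let $(\X,d)$ be a Polish space and $(P_x)_{x\in\X}$ a Markov kernel, each $P_x$ having a finite first moment. We write $\Pb_x$ and $\E_x$ for the chain started at $X_0=x$, and $Pg(x):=\E_xg(X_1)$. The distance $W_1(\mu,\nu)$ is the least value of $\E\, d(X,Y)$ over couplings $(X,Y)$ of $\mu$ and $\nu$.

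\begin{stassump}
For some $\kappa\in(0,1]$ and all $x,y\in\X$,
\[
W_1(P_x,P_y)\le(1-\kappa)\,d(x,y).
\]
\end{stassump}

The law of $X_k$ then converges in $W_1$ to an invariant law $\pi$ \cite[Corollary 21]{Oll09}. Reversibility is never assumed.

\subsubsection*{Size of the steps}

The two parameters in Theorem 4 of \cite{JO10} are
\[
\sigma_\infty:=\frac12\sup_x\operatorname{diam}\operatorname{Supp}P_x,
\qquad
S:=\frac1\kappa\,\sup_x\ \sup_{\|g\|_{\mathrm{Lip}}\le1}\Var_{P_x}g .
\]
The inner supremum is written $\sigma(x)^2/n_x$ there. We use a more flexible condition, with parameters $s>0$ and $0\le b\le s$.

\begin{cond}
For every $x$ and every $1$-Lipschitz $g$, the variable $\xi:=g(X_1)-Pg(x)$ satisfies
\begin{align}
\E_xe^{\lambda\xi}&\le e^{\kappa s^2\lambda^2},\label{H1}\\
\E_x\bigl[e^{\lambda(\xi-u)};\ \xi>u\bigr]&\le2e^{s^2\lambda^2}\,\Pb_x(\xi>u),\label{H2}
\end{align}
for all $u\ge0$ and all $\lambda\ge0$ with $\lambda b\le1$.
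\end{cond}

The first inequality is the usual one-step Laplace estimate. The second limits the overshoot above a level. On the real line, conditions of this second kind characterize weak transport and convex log-Sobolev inequalities \cite{GRSST,SS}.

\begin{prop}[Checking the condition]\label{prop:H}
Condition $H(s,b)$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] $0<\sigma_\infty<\infty$, with $s^2=\max\{S,4\sigma_\infty^2\}$ and $b=2\sigma_\infty$.
\item[(b)] $0<\sigma_\infty<\infty$, with $s^2=2\sigma_\infty^2/\kappa$ and $b=0$.
\item[(c)] Each $P_x$ is the image of a standard Gaussian measure, in any dimension, under a $\tau$-Lipschitz map, with $s^2=\tau^2/(2\kappa)$ and $b=0$.
\end{enumerate}
\end{prop}

\subsubsection*{Slopes}

Fix a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and
\[
0<\Omega:=\sum_{j\ge0}\omega(2^{-j}s)<\infty .
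\]
The main case is $\omega(t)=t$, where $\Omega=2s$. A \emph{slope} of a measurable function $f$ is any measurable function $|\nabla f|:\X\to[0,\infty)$ such that
\[
f(x)-f(y)\le|\nabla f|(x)\,\omega(d(x,y)),\qquad x,y\in\X .
\]
When $\omega(t)=t$, a Lipschitz function has the constant slope $\|f\|_{\mathrm{Lip}}$. A smooth convex function on Euclidean space has the norm of its gradient as a slope. If $g$ is $1$-Lipschitz, then $g^2$ has slope $2|g|$ and $g_+$ has slope $1_{\{g>0\}}$.

Throughout, $K$ is the absolute constant defined in \eqref{eq:K}, and
\begin{equation}\label{eq:v}
v:=\frac{K\Omega^2}{\kappa},\qquad \beta:=\frac{Kb\,\Omega}{\kappa s}.
\end{equation}
For $\omega(t)=t$ this reads $v=4Ks^2/\kappa$ and $\beta=2Kb/\kappa$.

\subsection{Results}

The proofs are gathered in Section \ref{sec:proofs}.

\subsubsection*{Concentration of empirical means}

Let $\mathcal F$ be a finite or countable class of functions, each with a chosen slope, and put
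\[
Z:=\sup_{f\in\mathcal F}\hat\pi(f),\qquad
\mathcal E:=\sup_{f\in\mathcal F}\hat\pi\bigl(|\nabla f|^2\bigr),\qquad
L:=\sup_{f\in\mathcal F}\sup_{y\in\X}|\nabla f|(y).
\]
Slopes are unchanged by adding constants, so $Z$ may be a uniform error $\sup_f(\hat\pi(f)-\pi(f))$.

\begin{theorem}[Concentration of empirical means]\label{thm:means}
Assume $H(s,b)$ and $\E_xZ<\infty$. If $b>0$, assume also $L<\infty$. Then for all $r,w>0$,
\begin{align*}
\Pb_x\bigl(Z\ge\E_xZ+r,\ \mathcal E\le w\bigr)
&\le\exp\Bigl(-T\min\Bigl\{\frac{r^2}{4vw},\frac{r}{2\beta L}\Bigr\}\Bigr),\\
\Pb_x\bigl(Z\le\E_xZ-r\bigr)
&\le\exp\Bigl(-T\min\Bigl\{\frac{r^2}{4v\,\E_x\mathcal E},\frac{r}{2\beta L}\Bigr\}\Bigr),
\end{align*}
where the second entry of each minimum is omitted if $b=0$. Moreover, $\Var_xZ\le2v\,\E_x\mathcal E/T$.
\end{theorem}

For one $1$-Lipschitz function, Theorem 4 of \cite{JO10} states that
\begin{equation}\label{eq:JO}
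\Pb_x\bigl(|\hat\pi(f)-\E_x\hat\pi(f)|\ge r\bigr)
\le2\exp\Bigl(-\kappa T\min\Bigl\{\frac{r^2}{16(1+T_0/T)S},\frac{r}{12\sigma_\infty}\Bigr\}\Bigr).
\end{equation}
Take $\mathcal F=\{f\}$, $\omega(t)=t$, $|\nabla f|\equiv1$ and the parameters of Proposition \ref{prop:H}(a). When $S\ge\sigma_\infty^2$, Theorem \ref{thm:means} gives back \eqref{eq:JO} up to absolute constants, without the factor $1+T_0/T$. Since $S$ contains a factor $1/\kappa$, this is the usual situation: on the discrete cube of dimension $N$, for example, $\sigma_\infty=1$ and $S$ is of order $N$. Any smaller slope then improves the bound, and the size of $\mathcal F$ does not appear.

The quantity $\mathcal E$ can be computed from the run. Often it can also be eliminated.

\begin{cor}[Relative deviations]\label{cor:self}
Assume $H(s,0)$ and $\E_xZ<\infty$. Suppose that $|\nabla f|^2\le cf$ for some $c>0$ and all $f\in\mathcal F$. Then for all $r>0$,
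\[
\Pb_x\Bigl(\bigl|\sqrt Z-\sqrt{\E_xZ}\bigr|\ge r\Bigr)\le2e^{-Tr^2/(4cv)} .
\]
\end{cor}

\subsubsection*{Functions of the whole trajectory}

Theorem \ref{thm:means} is a special case of our main result. Inside expectations, functions on $\X^n$ are evaluated at $(X_1,\dots,X_n)$.

\begin{theorem}[Dimension-free concentration]\label{thm:main}
Assume $H(s,b)$. Let $F:\X^n\to\R$ be $\Pb_x$-integrable, and let $\alpha_1,\dots,\alpha_n:\X^n\to[0,\infty)$ be measurable, and bounded if $b>0$. Suppose that
\begin{equation}\label{eq:weights}
F(y)-F(z)\le\sum_{k=1}^n\alpha_k(y)\,\omega(d(y_k,z_k)),\qquad y,z\in\X^n .
\end{equation}
Put $\Gamma:=\sum_k\alpha_k^2$. For every $\lambda\ge0$ such that $\lambda\beta\alpha_k\le1$ everywhere for all $k$,
\begin{align}
\E_x\exp\bigl(\lambda(F-\E_xF)-\lambda^2v\Gamma\bigr)&\le1,\label{eq:up}\\
\E_x\exp\bigl(-\lambda(F-\E_xF)\bigr)&\le\exp\bigl(\lambda^2v\,\E_x\Gamma\bigr).\label{eq:low}
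\end{align}
Moreover,
\begin{equation}\label{eq:var}
\Var_xF\le2v\,\E_x\Gamma .
\end{equation}
\end{theorem}

Under the hypotheses of \eqref{eq:JO}, that is, $\kappa>0$ and $\sigma_\infty<\infty$, we may therefore take $\omega(t)=t$, $\beta=0$ and $v=8K\sigma_\infty^2/\kappa^2$.

The two familiar forms of Talagrand's inequality follow. For nonempty $A\subset\X^n$, define the convex distance
\[
d_c(y,A):=\sup_{a\in\R_+^n,\ |a|\le1}\ \inf_{z\in A}\ \sum_ka_k\,\omega(d(y_k,z_k)),
\]
where $|\cdot|$ is the Euclidean norm.

\begin{cor}[Convex distance and convex functions]\label{cor:convex}
Assume $H(s,0)$.
\begin{enumerate}
\item[(a)] For every nonempty Borel set $A\subset\X^n$, we have $\Pb_x(A)\,\E_xe^{d_c(\cdot,A)^2/(8v)}\le1$.
\item[(b)] Let $\Psi:\X\to\R^p$ satisfy $|\Psi(y)-\Psi(z)|\le\omega(d(y,z))$, and let $\varphi$ be convex and $1$-Lipschitz on $\R^{pn}$. Then $F:=\varphi(\Psi(X_1),\dots,\Psi(X_n))$ satisfies $\Pb_x(|F-\E_xF|\ge r)\le2e^{-r^2/(4v)}$ for all $r>0$.
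\end{enumerate}
\end{cor}

\subsubsection*{Sharpness}

\begin{prop}[Sharpness]\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that \eqref{eq:up} and \eqref{eq:var} hold with some constant $v>0$ for $n=1$ and $\omega(t)=t$, for all $x$, all $F,\alpha_1$ as above and all $\lambda\ge0$. Then $H(s,0)$ holds with $s^2=3v/\kappa$.
\item[(b)] For all $\kappa$, $s$ and $\omega$, there is a chain of curvature $\kappa$ satisfying $H(s,0)$ for which \eqref{eq:var} forces $v\ge c_0\,\omega(s)^2/\kappa$, where $c_0>0$ is absolute. For all $\kappa$ and $\sigma_\infty$, there is a chain with these parameters for which \eqref{eq:var}, with $\omega(t)=t$, forces $v\ge\sigma_\infty^2/(2\kappa^2)$.
\item[(c)] Theorem \ref{thm:means} becomes false, whatever the absolute constant $K$, if the value $s^2=\max\{S,4\sigma_\infty^2\}$ is replaced by $S$.
\end{enumerate}
\end{prop}

Thus a positively curved chain satisfies the Gaussian form of Theorem \ref{thm:main}, for some $v$, if and only if it satisfies $H(s,0)$ for some $s$. For $\omega(t)=t^\eta$ with $0<\eta\le1$, the constant \eqref{eq:v} is optimal in $s$ and $\kappa$ up to a factor depending only on $\eta$.

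\subsubsection*{Starting at equilibrium}

Theorems \ref{thm:means} and \ref{thm:main} and their corollaries also hold for $X_0\sim\pi$, with the same constants.

\subsubsection*{Comparison to coupling methods}

The arguments of \cite{Sam00,Win15} alter one step at a time and add up the $L^2$ norms of the later displacements. Curvature controls only their $L^1$ norms. After a change of size $\sigma_\infty$, the $L^2$ bound available (Lemma \ref{lem:L2}) is of order $\sigma_\infty/\sqrt\kappa$ for about $1/\kappa$ steps. This leads to a constant of order $\sigma_\infty^2/\kappa^3$. We save the extra factor $1/\kappa$ by proving that a whole block of about $1/\kappa$ steps behaves like a single step of size $\sigma_\infty/\sqrt\kappa$.

The results have three limitations. First, our constant is very large ($K<2\cdot10^{14}$), so the gain lies in the dependence on the parameters, and \eqref{eq:JO} remains the bound to use numerically for one Lipschitz function. Second, we do not extend Theorem 5 of \cite{JO10}, in which the supremum over $x$ defining $S$ is replaced by an average. Third, we do not claim that $\Omega<\infty$ is necessary; weaker conditions on $\omega$ appear in \cite{DMPU09} for a single bounded observable.

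\section{Examples and applications}

\subsection{Susceptibility of the Ising model}

Consider the heat bath dynamics on $N$ sites, with the Hamming distance. At high temperature, $\sigma_\infty\le1$ and $\kappa\ge\gamma/N$, where $\gamma>0$ depends only on the temperature and the maximal degree \cite[Section 2.2]{JO10}. Let $M$ be the sum of the spins and $\chi:=M^2/N$.

The Lipschitz constant of $\chi$ is $4-4/N$. With the parameters used in \cite{JO10}, the bound \eqref{eq:JO} therefore asks for $T$ of order $N^2/r^2$ to reach precision $r$. However, $M$ is $2$-Lipschitz, so $\chi$ has a slope with $|\nabla\chi|^2=16\chi/N$. Corollary \ref{cor:self}, with $v=8KN^2/\gamma^2$, gives
\[
\Pb_x\Bigl(\bigl|\sqrt{\hat\pi(\chi)}-\sqrt{\E_x\hat\pi(\chi)}\bigr|\ge r\Bigr)\le2\exp\Bigl(-\frac{\gamma^2Tr^2}{512KN}\Bigr)
\]
from every configuration $x$. Hence $T$ of order $N/r^2$ suffices. This is the correct order at infinite temperature, where $\chi-1$ has variance $2-2/N$ and is an eigenfunction with eigenvalue $1-2/N$.

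\subsection{Batch means}

Let $f$ be $1$-Lipschitz. Split the run into $B\ge2$ batches of length $\ell=T/B$, and let $y_j$ be the average of $f$ over the $j$th batch. The asymptotic variance is commonly estimated by
\[
\hat\sigma^2:=\frac{\ell}{B-1}\sum_{j=1}^B\bigl(y_j-\hat\pi(f)\bigr)^2 .
\]
Now $\sqrt{B-1}\,\hat\sigma$ is the norm of an orthogonal projection of the vector $(f(X_k))_k$. If $\sigma_\infty<\infty$, Corollary \ref{cor:convex}(b) gives
\[
\Pb_x\bigl(|\hat\sigma-\E_x\hat\sigma|\ge r\bigr)\le2\exp\Bigl(-\frac{(B-1)\kappa^2r^2}{32K\sigma_\infty^2}\Bigr).
\]
By contrast, the Lipschitz constant of $\hat\sigma$ in each variable $f(X_k)$ is $1/\sqrt T$. The squares of these constants sum to $1$, so bounds based on them do not improve as $B$ grows.

\subsection{Second moment matrices and small expectations}

Assume $H(s,0)$, and let $\Psi:\X\to\R^p$ be $1$-Lipschitz. The largest eigenvalue of $\hat\pi(\Psi\Psi^\top)$ is $Z=\sup_u\hat\pi(\langle u,\Psi\rangle^2)$, where $u$ runs over a countable dense set of unit vectors. Corollary \ref{cor:self} applies with $c=4$. So $\sqrt Z$ has Gaussian deviations of size $O(s/\sqrt{\kappa T})$, whatever the dimension $p$.

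Next let $\mathcal F$ be a countable class of nonnegative $1$-Lipschitz functions with $\E_xZ<\infty$. Since $f(x)-f(y)\le\min\{f(x),d(x,y)\}$, each $f$ has slope $\sqrt f$ for $\omega(t)=\sqrt t$. Here $\Omega^2\le12s$, so
\[
\Pb_x\Bigl(\bigl|\sqrt Z-\sqrt{\E_xZ}\bigr|\ge r\Bigr)\le2e^{-\kappa Tr^2/(48Ks)} .
\]
The Gaussian variance for $Z$ is of order $s\,\E_xZ/(\kappa T)$ instead of $s^2/(\kappa T)$. This is a gain when the functions are supported on rarely visited sets.

\subsection{A nonlinear state space model}

On $\R$, let $X_{k+1}=\varsigma(X_k)G_{k+1}$, where the $G_k$ are independent standard Gaussian variables and $\varsigma:\R\to[0,\tau]$ has Lipschitz constant $\ell<\sqrt{\pi/2}$. Using the same noise for two starting points gives $\kappa=1-\ell\sqrt{2/\pi}$. Although $\sigma_\infty=\infty$, Proposition \ref{prop:H}(c) shows that our results hold with $\omega(t)=t$, $\beta=0$ and $v=2K\tau^2/\kappa^2$. The $L^2$ transportation distance between $P_x$ and $P_y$ is $|\varsigma(x)-\varsigma(y)|$, so for $\ell>1$ the chain does not contract that distance.

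\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:H}}

In (a) and (b), the centered variable $\xi$ lies in an interval of length $2\sigma_\infty$. Inequality \eqref{H2} follows from
\[
e^{2\lambda\sigma_\infty}\le e^{1/2+2\lambda^2\sigma_\infty^2}\le2e^{s^2\lambda^2}.
\]
In (a) we have $|\lambda\xi|\le1$, so $\E_xe^{\lambda\xi}\le1+\lambda^2\E_x\xi^2\le e^{\kappa S\lambda^2}$. In (b), Hoeffding's lemma gives $\E_xe^{\lambda\xi}\le e^{\lambda^2\sigma_\infty^2/2}$.

In (c), Gaussian concentration \cite{Led01} gives $\E_xe^{\lambda\xi}\le e^{\lambda^2\tau^2/2}$. This is \eqref{H1}, and it implies \eqref{H2} when $p:=\Pb_x(\xi>u)\ge1/2$. If $0<p<1/2$, write $p=\Pb(G>z)$ with $G$ standard Gaussian and $z>0$. The Gaussian isoperimetric inequality \cite{Led01} and the log-concavity of the Gaussian tail give, for $t\ge0$,
\[
\Pb_x(\xi>u+\tau t)\le\Pb(G>z+t)\le p\,\Pb(|G|>t).
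\]
So the left side of \eqref{H2} is at most $p\,\E e^{\lambda\tau|G|}\le2p\,e^{\lambda^2\tau^2/2}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Replacing $d$, $b$, $\omega(t)$ by $d/s$, $b/s$, $\omega(st)$, we assume $s=1$ and $b\le1$. Call $\lambda$ \emph{admissible} if $\lambda\ge1$ and $\lambda b\le1$. In particular, $\lambda=1$ is admissible. Set
\[
\rho:=1-\kappa,\qquad m:=\lceil3/\kappa\rceil,\qquad\text{so that}\quad m\kappa\le4\quad\text{and}\quad\rho^{m/4}\le\tfrac12 .
\]
For two finite sequences of the same length, let $D(x,y):=\max_kd(x_k,y_k)$. The constants are
\begin{equation}\label{eq:K}
K_1:=115,\qquad K_2:=18K_1,\qquad K_3:=10^5,\qquad K:=324K_2^2K_3 .
\end{equation}
We first prove concentration for the distance $D$ on a block of $m$ steps. A stopping time turns it into a relative estimate, which gives an infimum convolution inequality on the block. The blocks are then chained together.

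\subsubsection*{Optimal couplings}

Optimal couplings can be chosen measurably in their marginals \cite[Corollary 5.22]{Vil09}. If $(X,Y)$ is a $W_1$-optimal coupling of two laws with finite first moments, Kantorovich duality \cite[Theorem 5.10]{Vil09} provides a $1$-Lipschitz $g$ such that
\begin{equation}\label{eq:dual}
d(X,Y)=g(X)-g(Y)\quad\text{almost surely.}
\end{equation}
So \eqref{H1} controls the fluctuations of the distance itself. We use \eqref{eq:dual} only for a fixed past, and need no measurable choice of $g$. Below, $(\G_k)$ denotes the natural filtration of the process under consideration.

\begin{lem}\label{lem:L2}
Let $(X_k)$ and $(Y_k)$ be copies of the chain started at $x$ and $y$, coupled optimally at each step. Then $\|d(X_k,Y_k)\|_2\le\rho^{k/4}(d(x,y)+4)$ for all $k\ge1$.
\end{lem}

\begin{proof}
Write $d_k:=d(X_k,Y_k)$. Curvature gives $\E[d_k\mid\G_{k-1}]\le\rho d_{k-1}$, hence $\E d_k\le\rho^kd_0$. By \eqref{eq:dual}, the Cauchy--Schwarz inequality and \eqref{H1} for $\pm g$,
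\[
\E[e^{\lambda d_k}\mid\G_{k-1}]\le e^{\lambda\rho d_{k-1}+4\kappa\lambda^2},\qquad0\le\lambda\le\tfrac12 .
\]
Iterating with $\lambda=\rho^j/2$ gives $\E e^{(d_k-d_0)/2}\le\exp(\kappa\sum_{j\ge0}\rho^{2j})\le e$. As $t_+^3\le11e^{t/2}$, it follows that $\|d_k\|_3\le d_0+4$. Finally,
\[
\E d_k^2\le(\E d_k)^{1/2}(\E d_k^3)^{1/2}\le\rho^{k/2}(d_0+4)^2.\qedhere
\]
\end{proof}

The next lemma uses Marton's sequential coupling \cite{Mar96a}, as in \cite{DGW04,ELL}. We allow an additive error in the transport inequality; see \cite{Ped26} for other inequalities with such a defect. This lets us put the maximum over time inside the expectation.

\begin{lem}\label{lem:block}
Let $0\le\ell\le m$, and let $\Phi=\Phi(X_0,\dots,X_\ell)$ be bounded and $1$-Lipschitz for $D$. For all $x,y\in\X$, $r\ge0$ and admissible $\lambda$,
\begin{align}
\Pb_x(\Phi-\E_x\Phi\ge K_1r)&\le e^{\lambda^2-\lambda r},\label{eq:tail}\\
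|\E_x\Phi-\E_y\Phi|&\le d(x,y)+K_1 .\label{eq:coarse}
\end{align}
\end{lem}

\begin{proof}
Let $Q$ be the law on paths whose density with respect to $\Pb_y$ is proportional to $e^{\lambda\Phi/K_1}$, and let $H$ be its relative entropy. Construct $X\sim\Pb_x$ and $Y\sim Q$ step by step, by coupling $P_{X_{k-1}}$ optimally with the conditional law $Q_k$ of $Y_k$ given $Y_0,\dots,Y_{k-1}$. Let $h_k$ be the relative entropy of $Q_k$ with respect to $P_{Y_{k-1}}$, and put $e_k:=h_k+\kappa\lambda^2$. By the chain rule for entropy,
\[
\bar e:=\sum_{k=1}^\ell\E e_k\le H+4\lambda^2 .
\]

Fix the past and a $1$-Lipschitz $g$, and set $\xi:=g(X_k)-Pg(X_{k-1})$ and $\zeta:=g(Y_k)-Pg(Y_{k-1})$. Write $\E'$ for the conditional expectation and $\phi:=\log\cosh$. Recall the entropy inequality $\int u\,dQ_k\le h_k+\log\int e^u\,dP_{Y_{k-1}}$. Together with \eqref{H1} and Jensen's inequality, it gives
\begin{equation}\label{eq:ent}
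\lambda\E'\zeta\le e_k,\qquad\E'\phi(\lambda\zeta)\le e_k,\qquad\E'\phi(\lambda\xi)\le\kappa\lambda^2\le e_k .
\end{equation}
The first bound holds for all $g$, so $W_1(Q_k,P_{Y_{k-1}})\le e_k/\lambda$. With $d_k:=d(X_k,Y_k)$, curvature then gives
\begin{equation}\label{eq:drift}
\E'd_k\le d_{k-1}+e_k/\lambda .
\end{equation}

Now take $g$ as in \eqref{eq:dual}. The martingale difference $\eta_k:=\lambda(d_k-\E'd_k)/3$ equals $\lambda(\xi-\zeta+\E'\zeta)/3$. Since $\phi$ is even and convex, \eqref{eq:ent} gives $\E'\phi(\eta_k)\le e_k$. As $\min\{t^2,|t|\}\le3\phi(t)$, we obtain
\[
\sum_k\E\min\{\eta_k^2,|\eta_k|\}\le3\bar e .
\]
Split $\eta_k$ according to whether $|\eta_k|\le1$, and center both parts conditionally. Doob's $L^2$ inequality for the first parts and the triangle inequality for the second give
\[
\E\max_{k\le\ell}\Bigl|\sum_{j\le k}\eta_j\Bigr|\le2\sqrt{3\bar e}+6\bar e\le1+9\bar e .
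\]
Summing \eqref{eq:drift} and using $\lambda\ge1$, we find
\[
\lambda\,\E D(X,Y)\le\lambda d(x,y)+3+28\bar e\le\lambda d(x,y)+K_1(H+\lambda^2).
\]
By the choice of $Q$ and the Lipschitz property of $\Phi$,
\[
\log\E_ye^{\lambda\Phi/K_1}=\frac{\lambda}{K_1}\E\Phi(Y)-H\le\frac\lambda{K_1}\bigl(\E_x\Phi+d(x,y)\bigr)+\lambda^2 .
\]
For $y=x$, Markov's inequality gives \eqref{eq:tail}. For $\lambda=1$, Jensen's inequality and symmetry in $x,y$ give \eqref{eq:coarse}.
\end{proof}

\subsubsection*{Separated sets}

In the next two lemmas, $\mu$ is the law of $(X_1,\dots,X_m)$ from an arbitrary starting point, and $\widetilde D:=D/K_2$. The important feature of the following bound is the factor $\mu(A^c)$. Its proof is a ``good-$\lambda$'' argument in the manner of Burkholder \cite{Bur73}.

\begin{lem}\label{lem:sep}
Let $r\ge0$, and let $A,B\subset\X^m$ be Borel sets with $\widetilde D\ge1+r$ on $A\times B$. For every admissible $\lambda$,
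\[
\min\{\mu(A),\mu(B)\}\le6e^{\lambda^2-\lambda r}\mu(A^c).
\]
\end{lem}

\begin{proof}
Put $R:=9K_1(1+r)$ and $\varepsilon:=e^{\lambda^2-\lambda r}$. We first show that, for any Borel sets $A,B$,
\begin{equation}\label{eq:half}
\mu(A)\ge\tfrac12\ \text{ and }\ D\ge R\text{ on }A\times B\quad\Longrightarrow\quad\mu(B)\le6\varepsilon\mu(A^c).
\end{equation}
Let $\Phi:=\min\{D(\cdot,A),R\}$ and $M_k:=\E[\Phi\mid\G_k]$. Apply \eqref{eq:tail} to $-\Phi$, conditionally on $\G_k$, with the values $1$ and $2$ for $\lambda$ and $r$. This gives
\begin{equation}\label{eq:return}
\Pb(A\mid\G_k)\le e^{-1}<\tfrac12\quad\text{on }\{M_k\ge2K_1\}.
\end{equation}
In particular, $M_0<2K_1$.

Given $\G_{k-1}$, we have $M_k=\varphi(X_k)$, where $|\varphi(x)-\varphi(y)|\le d(x,y)+K_1$ by \eqref{eq:coarse}. Define $g(x):=\inf_y(\varphi(y)+d(x,y))$, with $y$ in a fixed countable dense set. This function is $1$-Lipschitz, depends measurably on the past, and satisfies $|g-\varphi|\le K_1$. So $\xi_k:=g(X_k)-Pg(X_{k-1})$ satisfies
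\[
|M_k-M_{k-1}-\xi_k|\le2K_1 .
\]
Let $u_k:=4K_1-M_{k-1}$, and let $\nu$ be the first $k\in\{1,\dots,m\}$ with $\xi_k>u_k$, or $\infty$ if there is none. Then $M_k\le6K_1$ for $k<\nu$. On $\{\nu\le m\}$ we have $M_{\nu-1}+(u_\nu)_+\le6K_1$, and therefore
\begin{equation}\label{eq:stop}
2K_1<M_\nu\le8K_1+\xi_\nu-(u_\nu)_+ .
\end{equation}
The first inequality and \eqref{eq:return} give $\Pb(\nu\le m)\le2\mu(A^c)$.

On $B$ we have $M_m=\Phi=R>6K_1$, so $\nu\le m$. By \eqref{eq:stop}, on $B$ either $\xi_\nu-(u_\nu)_+\ge r$ or $\Phi-M_\nu\ge K_1r$. Observe that \eqref{H2} implies
\[
\E[e^{\lambda(\xi-u_+)};\ \xi>u]\le2e^{\lambda^2}\Pb(\xi>u)\quad\text{for every real }u;
\]
for $u<0$, treat the event $\{u<\xi\le0\}$ separately. Condition on $\G_{k-1}$ on the event $\{\nu\ge k\}$, and sum over $k$. This shows that the first alternative has probability at most $2\varepsilon\,\Pb(\nu\le m)$. By \eqref{eq:tail} at time $\nu$, the second has probability at most $\varepsilon\,\Pb(\nu\le m)$. This proves \eqref{eq:half}.

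Now let $A,B$ be as in the lemma, with $A$ nonempty, so that $D\ge2R$ on $A\times B$. Put $A':=\{D(\cdot,A)<R\}$. If $\mu(A')\ge1/2$, then \eqref{eq:half} for the pair $(A',B)$ gives $\mu(B)\le6\varepsilon\mu(A^c)$. Otherwise, \eqref{eq:half} for the pair $(\X^m\setminus A',A)$ gives $\mu(A)\le6\varepsilon\mu(A')$, and $\mu(A')<1/2<\mu(A^c)$.
\end{proof}

\subsubsection*{An inequality on one block}

We now deduce a form of Maurey's property $(\tau)$ \cite{Mau91}. The right side must be exactly $1$, since any larger constant would accumulate over the blocks.

\begin{lem}\label{lem:tau}
Let $U,V:\X^m\to\R$ be measurable, and let $a:\X^m\to[0,\infty)$ satisfy $K_3b\,a\le1$. Suppose that for all $x,y\in\X^m$,
\begin{align}
U(x)&\le V(x)-K_3a(x)^2,\label{eq:diag}\\
U(x)&\le V(y)+a(x)\bigl(1+\widetilde D(x,y)\bigr)-K_3a(x)^2.\label{eq:off}
\end{align}
Then $\mu(e^U)\,\mu(e^{-V})\le1$.
\end{lem}

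\begin{proof}
The function $t\mapsto\mu(U>t)-\mu(V\le t)$ is nonincreasing, with limits $1$ and $-1$. Subtracting the same constant from $U$ and $V$, we may assume that it changes sign at $0$:
\begin{equation}\label{eq:center}
\mu(U>t)\le\mu(V\le t),\qquad\mu(V\le-t)\le\mu(U>-t),\qquad t>0.
\end{equation}
Set $t_0:=25/K_3=1/4000$ and
\[
\delta:=V-U\ge0,\qquad\eta:=\mu(\min\{\delta,t_0\}),\qquad Y:=\max\{U,-V,0\}.
\]
For $t>0$, let $q(t):=\mu(Y>t)=\mu(U>t)+\mu(V<-t)$. We shall bound $q$ in terms of $\eta$.

\emph{Small levels.} Let $0<t\le t_0$ and $N:=\{\delta>t^2/t_0\}$. Outside $N$ we have $\delta\le t$, and $a\le t/5$ by \eqref{eq:diag}. Consider the two pairs
\[
(A,B)=\bigl(\{V\le2t\},\ \{U>4t\}\setminus N\bigr),\qquad
(A,B)=\bigl(\{U\ge-2t\}\setminus N,\ \{V<-4t\}\bigr).
\]
For both pairs, \eqref{eq:off} gives $\widetilde D\ge9$ on $A\times B$. By \eqref{eq:center}, $\min\{\mu(A),\mu(B)\}$ is at least $\mu(U>4t)-\mu(N)$ for the first pair, and at least $\mu(V<-4t)-\mu(N)$ for the second. The sets $A^c$ are contained in $\{U>t\}\cup N$ and $\{V<-t\}\cup N$, respectively. Apply Lemma \ref{lem:sep} with $\lambda=1$ and $r=7$, and add the two bounds. As $6e^{-6}<1/32$,
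\[
q(4t)\le\tfrac1{32}\,q(t)+3\mu(\delta>t^2/t_0).
\]
Hence the finite integral $I:=\int_0^{4t_0}tq(t)\,dt$ satisfies
\[
I=16\int_0^{t_0}tq(4t)\,dt\le\frac I2+48\int_0^{t_0}t\,\mu(\delta>t^2/t_0)\,dt=\frac I2+24t_0\eta .
\]
Since $q$ is nonincreasing, we conclude that
\begin{equation}\label{eq:small}
I\le48t_0\eta,\qquad q(t_0)\le2I/t_0^2\le96\eta/t_0 .
\end{equation}

\emph{Large levels.} Let $t\ge4t_0$ and $z:=K_3t/2\ge50$. Consider the pairs
\[
(A,B)=\bigl(\{V\le2t_0\},\ \{U>t\}\bigr),\qquad(A,B)=\bigl(\{U\ge-2t_0\},\ \{V<-t\}\bigr).
\]
In both cases $\mu(B)\le\mu(A)$ by \eqref{eq:center}. The two values of $\mu(A^c)$ add up to at most
\[
q(t_0)+2\mu(\delta>t_0)\le98\eta/t_0 .
\]
For $x$ in the set defined by $U$ and $y$ in the set defined by $V$, we have $U(x)-V(y)\ge t/2$. So \eqref{eq:off} forces $a(x)>0$ and
\[
1+\widetilde D(x,y)\ge\frac t{2a(x)}+K_3a(x)\ge\max\{2\sqrt z,\,bz\}.
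\]
Put $r:=\max\{\sqrt z,bz/2\}\ge2$, so that $\widetilde D(x,y)\ge2r-1\ge1+r$. The number $\lambda:=\min\{r/2,1/b\}$, with $1/0=\infty$, is admissible, and
\[
\lambda r-\lambda^2\ge\lambda r/2\ge z/4\ge3t/t_0 .
\]
Lemma \ref{lem:sep} now gives
\begin{equation}\label{eq:large}
q(t)\le588\,(\eta/t_0)\,e^{-3t/t_0},\qquad t\ge4t_0 .
\end{equation}

\emph{Conclusion.} By \eqref{eq:small}, \eqref{eq:large} and $\sinh t\le te^t$,
\[
\mu(\cosh Y-1)=\int_0^\infty q(t)\sinh t\,dt\le2I+\frac{588\eta}{t_0}\int_0^\infty te^{-2t/t_0}\,dt\le243t_0\eta\le\frac\eta{16}.
\]
We also have the pointwise bound
\[
e^U+e^{-V}-2\le4(\cosh Y-1)-\tfrac12(1-e^{-\delta}).
\]
Indeed, if $Y=0$, it follows from $(1-e^U)(1-e^{-V})\ge0$. If $Y>0$, the left side equals $2(\cosh Y-1)-e^{-Y}(1-e^{-\delta})$, and either $e^{-Y}\ge1/2$ or $\cosh Y-1\ge1/4$.

Since $1-e^{-\delta}\ge\frac12\min\{\delta,t_0\}$, integration gives $\mu(e^U)+\mu(e^{-V})-2\le\eta/4-\eta/4=0$. The inequality of arithmetic and geometric means finishes the proof.
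\end{proof}

\subsubsection*{From blocks to the trajectory}

The next statement is a Laplace estimate that holds simultaneously for a family of functions, with no cost for the size of the family. The use of the Cauchy--Schwarz inequality to separate the weights from the coupling comes from \cite{Sam00,Win15}.

\begin{lem}\label{lem:family}
Let $(F_\theta)$ be a finite family of functions on $\X^n$ such that
\[
|F_\theta(y)-F_\theta(z)|\le\sum_ka_{\theta,k}\,\omega(d(y_k,z_k)),
\]
with constants $a_{\theta,k}\ge0$ satisfying $\beta a_{\theta,k}\le1$. Put $F^*:=\max_\theta F_\theta$ and $F_*:=\max_\theta(F_\theta-v|a_\theta|^2)$. Then
\[
\E_xe^{F_*}\le e^{\E_xF^*},\qquad\E_xe^{-F^*}\le e^{-\E_xF_*}.
\]
The same holds for $X_0\sim\pi$.
\end{lem}

\begin{proof}
Concavity gives
\begin{equation}\label{eq:conc}
\omega(t)\le\omega(u)(1+t/u),\qquad t\ge0,\ u>0.
\end{equation}
So the $F_\theta$ grow at most linearly, and their conditional expectations are finite everywhere. They are continuous, since $\Omega<\infty$ implies that $\omega$ is continuous at $0$.

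Adding coordinates of weight zero, we may split $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_N$ of length $m$. Let $\E^{(i)}$ denote expectation given the first $i$ blocks. Define
\[
w_l:=\omega(2^{-l})>0,\qquad C:=81K_2^2K_3m\Omega,\qquad
p_i(\theta):=C\sum_{j=i}^Nw_{j-i}\sum_{k\in I_j}a_{\theta,k}^2 .
\]
Then $\sum_ip_i(\theta)\le C\Omega|a_\theta|^2\le v|a_\theta|^2$. For $J\subset\{1,\dots,N\}$, put
\[
F_J:=\max_\theta\Bigl(F_\theta-\sum_{i\in J}p_i(\theta)\Bigr),
\]
so that $F_\varnothing=F^*$ and $F_{\{1,\dots,N\}}\ge F_*$. We claim that for $i\notin J$,
\begin{equation}\label{eq:key}
\E^{(i-1)}\bigl[\exp(\E^{(i)}F_{J\cup\{i\}})\bigr]\;\E^{(i-1)}\bigl[\exp(-\E^{(i)}F_J)\bigr]\le1 .
\end{equation}

Fix the first $i-1$ blocks. For a path $X$, let $\theta(X)$ be the first index attaining the maximum in $F_{J\cup\{i\}}(X)$. For any two paths $X,Y$,
\begin{equation}\label{eq:paths}
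F_{J\cup\{i\}}(X)\le F_J(Y)+\sum_ka_{\theta(X),k}\,\omega(d(X_k,Y_k))-p_i(\theta(X)).
\end{equation}
Define three functions of the $i$th block:
\[
U:=\E^{(i)}F_{J\cup\{i\}},\qquad V:=\E^{(i)}F_J,\qquad a:=\bigl(K_3^{-1}\,\E^{(i)}p_i(\theta(X))\bigr)^{1/2}.
\]
We check the hypotheses of Lemma \ref{lem:tau}. Taking $Y=X$ in \eqref{eq:paths} gives \eqref{eq:diag}. With $\bar a:=\max_{\theta,k}a_{\theta,k}$, we have $p_i\le C\Omega m\bar a^2$. Hence $a\le36K_2\Omega\bar a/\kappa$ and $K_3b\,a\le\beta\bar a\le1$.

To prove \eqref{eq:off}, let $X$ and $Y$ share the fixed past, have $i$th blocks $x$ and $y$, and continue under the coupling of Lemma \ref{lem:L2}. Write $d_k:=d(X_k,Y_k)$ and $D:=D(x,y)$. For $k\in I_i$ we have $d_k\le D$. For $k\in I_j$ with $j>i$, Lemma \ref{lem:L2} gives $\|d_k\|_2\le2^{-(j-i-1)}(D+4)$. In both cases $\|d_k\|_2\le8(1+D)2^{-(j-i)}$, and \eqref{eq:conc} with $u=2^{-(j-i)}$ yields
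\[
\|\omega(d_k)\|_2\le9(1+D)\,w_{j-i},\qquad k\in I_j,\ j\ge i .
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\E\sum_ka_{\theta(X),k}\,\omega(d_k)
&\le\Bigl(\frac{\E\,p_i(\theta(X))}{C}\Bigr)^{1/2}\Bigl(\sum_{j\ge i}\sum_{k\in I_j}\frac{\E\,\omega(d_k)^2}{w_{j-i}}\Bigr)^{1/2}\\
&\le a(x)\sqrt{K_3/C}\cdot9(1+D)\sqrt{m\Omega}
=a(x)\,\frac{1+D}{K_2}\le a(x)\bigl(1+\widetilde D(x,y)\bigr).
\end{align*}
Taking expectations in \eqref{eq:paths} gives \eqref{eq:off}. Lemma \ref{lem:tau} now proves \eqref{eq:key}.

Apply Jensen's inequality to the second factor in \eqref{eq:key}, with $J=\{1,\dots,i-1\}$. It shows that $\exp(\E^{(i)}F_{\{1,\dots,i\}})$, $0\le i\le N$, is a supermartingale, which gives the first assertion. Apply it instead to the first factor, with $J=\{i+1,\dots,N\}$. It shows that $\exp(-\E^{(i)}F_{\{i+1,\dots,N\}})$ is a supermartingale, which gives the second.

For the stationary chain, apply the result to $F_\theta(X_{j+1},\dots,X_{j+n})$ and let $j\to\infty$. Stepwise optimal coupling with a stationary copy shows that the law of $(X_{j+1},\dots,X_{j+n})$ converges in $W_1$ to the stationary law. The means of $F^*$ and $F_*$ therefore converge, and Fatou's lemma applies to the exponentials.
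\end{proof}

\subsubsection*{End of the proof}

Let $F$, $\alpha$ and $\lambda$ be as in Theorem \ref{thm:main}. By separability, there is a countable set $\Theta\subset\X^n$ such that the triples $(z,F(z),\alpha(z))$ with $z\in\Theta$ are dense among all such triples. For $z\in\Theta$, put
\[
F_z(y):=\lambda F(z)-\lambda\sum_k\alpha_k(z)\,\omega(d(z_k,y_k)).
\]
Since $\omega$ is nondecreasing and subadditive, $F_z$ satisfies the hypothesis of Lemma \ref{lem:family} with $a_{z,k}=\lambda\alpha_k(z)$. By \eqref{eq:weights} and by density,
\[
F_z\le\lambda F,\qquad\sup_{z\in\Theta}\bigl(F_z-\lambda^2v\Gamma(z)\bigr)\ge\lambda F-\lambda^2v\Gamma .
\]
Apply Lemma \ref{lem:family} to finite sets increasing to $\Theta$. Monotone convergence gives \eqref{eq:up} and \eqref{eq:low}.

Finally, suppose $\E_x\Gamma<\infty$ and let $\bar F:=F-\E_xF$. By \eqref{eq:low}, the nonnegative variable $(e^{-\lambda\bar F}-1+\lambda\bar F)/\lambda^2$ has mean at most $(e^{\lambda^2v\E_x\Gamma}-1)/\lambda^2$. Fatou's lemma as $\lambda\to0$ gives \eqref{eq:var}. These arguments, and those of the next subsection, apply unchanged when $X_0\sim\pi$. \qed

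\subsection{Proofs of Theorem \ref{thm:means} and Corollaries \ref{cor:self} and \ref{cor:convex}}

\begin{proof}[Proof of Theorem \ref{thm:means}]
Suppose first that $\mathcal F$ is finite, and let $f_y$ be the first function attaining the supremum $Z$ on the path $y$. Then $Z$ satisfies \eqref{eq:weights} with $n=T_0+T$, where $\alpha_k(y)=|\nabla f_y|(y_k)/T$ for $k>T_0$ and $\alpha_k=0$ otherwise. Here $\Gamma\le\mathcal E/T$. So for $0\le\lambda\le T/(\beta L)$, or for all $\lambda\ge0$ if $b=0$,
\begin{equation}\label{eq:lapZ}
\E_xe^{\lambda(Z-\E_xZ)-\lambda^2v\mathcal E/T}\le1,\qquad
\E_xe^{-\lambda(Z-\E_xZ)}\le e^{\lambda^2v\E_x\mathcal E/T}.
\end{equation}
A function with a slope is bounded below by a function of linear growth. Hence, for countable $\mathcal F$, the suprema over finite subclasses are integrable, and \eqref{eq:lapZ} extends by monotone convergence.

The upper tail follows from Markov's inequality with $\lambda=T\min\{r/(2vw),1/(\beta L)\}$, the second entry being omitted if $b=0$. The lower tail follows in the same way with $w=\E_x\mathcal E$. The variance bound is deduced as \eqref{eq:var} was.
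\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:self}]
We have $0\le\mathcal E\le cZ$. Put $\gamma:=cv/T$ and $\bar z:=\E_xZ$. For $z=(\sqrt{\bar z}+r)^2$, take $\lambda=(z-\bar z)/(2\gamma z)$. Then $\lambda-\gamma\lambda^2>0$, and \eqref{eq:lapZ} gives
\[
\Pb_x(Z\ge z)\le e^{\lambda\bar z-(\lambda-\gamma\lambda^2)z}=e^{-(z-\bar z)^2/(4\gamma z)}\le e^{-r^2/(4\gamma)}.
\]
A lower deviation is possible only if $r\le\sqrt{\bar z}$, and it then implies $Z\le\bar z-r\sqrt{\bar z}$. By Theorem \ref{thm:means}, this has probability at most $e^{-r^2/(4\gamma)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
(a) For $a\in\mathbb Q_+^n$, let $F_a(y):=\inf_{z\in A}\sum_ka_k\omega(d(y_k,z_k))$. This is nondecreasing and homogeneous in $a$, so $\sup_a(F_a-t|a|^2)=d_c(\cdot,A)^2/(4t)$ for $t>0$. Apply the first inequality of Lemma \ref{lem:family} to the functions $F_a-v|a|^2$. Apply the second to the functions $F_a$, which vanish on $A$. By monotone convergence along finite subfamilies,
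\[
\E_xe^{d_c(\cdot,A)^2/(8v)}\le e^{\E_xd_c(\cdot,A)^2/(4v)},\qquad\Pb_x(A)\le e^{-\E_xd_c(\cdot,A)^2/(4v)}.
\]
These two bounds give (a).

(b) Let $\alpha_k$ be the norm of the $k$th component of the subgradient of $\varphi$ of least norm. Then \eqref{eq:weights} holds with $\Gamma\le1$. Use \eqref{eq:up} and \eqref{eq:low} with $\lambda=r/(2v)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

(a) Taking $F=\xi$ and $\alpha_1=1$ gives $\E_xe^{\lambda\xi}\le e^{v\lambda^2}$. This implies \eqref{H1}, and also \eqref{H2} when $p:=\Pb_x(\xi>u)\ge1/2$.

For $0<p<1/2$, take $F=(\xi-u)_+$ and $\alpha_1=1_{\{\xi>u\}}$, and let $t:=\E_x[\xi-u\mid\xi>u]$. By \eqref{eq:var}, $p(1-p)t^2\le\Var_xF\le2vp$, so $t\le2\sqrt v$. By \eqref{eq:up} and convexity,
\[
1-p+e^{-v\lambda^2}\E_x[e^{\lambda(\xi-u)};\ \xi>u]\le e^{\lambda pt}\le1-p+pe^{\lambda t}.
\]
So the left side of \eqref{H2} is at most $p\,e^{v\lambda^2+2\lambda\sqrt v}\le2p\,e^{3v\lambda^2}$.

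(b) On $\R$, let $X_0=0$ and $X_{k+1}=(1-\kappa)X_k+s\sqrt{2\kappa}\,G_{k+1}$, with independent standard Gaussian $G_k$. This chain has curvature $\kappa$, and it satisfies $H(s,0)$ by Proposition \ref{prop:H}(c). The $X_k$ are centered Gaussian variables with variances at most $2s^2$ and nonnegative covariances. Their sum $\Sigma_n:=\sum_{k\le n}X_k$ has $\Var\Sigma_n\sim2ns^2/\kappa$.

The function $f(y):=\frac12\operatorname{sgn}(y)\,\omega(|y|)$ has slope $1$. By Gaussian regression, $\Cov(f(X_k),X_l)=c_k\Cov(X_k,X_l)$ with $c_k=\E[X_kf(X_k)]/\E X_k^2$. Since $\omega(t)\ge t\,\omega(s)/s$ for $t\le s$,
\[
c_k\ge c:=\frac{\omega(s)}{2s}\,\E\bigl[G_1^2;\ G_1^2\le\tfrac12\bigr].
\]
Thus $F:=\sum_{k\le n}f(X_k)$ satisfies $\Cov(F,\Sigma_n)\ge c\Var\Sigma_n$, and hence $\Var F\ge c^2\Var\Sigma_n$. As $\Gamma=n$, letting $n\to\infty$ in \eqref{eq:var} gives $v\ge c^2s^2/\kappa$, which is the first claim.

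For the second claim, replace the noise by independent symmetric signs $\pm\sigma_\infty$ and take $F=\Sigma_n$. Then $\Gamma=n$ and $\Var F\sim n\sigma_\infty^2/\kappa^2$.

(c) On $\{0,1\}$, let every $P_x$ be the Bernoulli law with parameter $p\in(0,1)$. Then $\kappa=1$, $\sigma_\infty=1/2$ and $S=p(1-p)$. For $\omega(t)=t$, the function $f(y)=y$ has slope $|\nabla f|(y)=y$. With $\mathcal F=\{f\}$ we get $\Var_xZ=p(1-p)/T$ and $\E_x\mathcal E=p$. The variance bound of Theorem \ref{thm:means} therefore forces $2v\ge1-p$, whereas $S\to0$ as $p\to0$. \qed

\end{document}
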